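\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,inner=3cm,outer=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}

\title{Equality of multiplicative relations modulo an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

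\begin{document}

\begin{abstract}
Let $W$ be a finitely generated multiplicative group of algebraic numbers. Chevalley proved that every subgroup of finite index in $W$ contains the kernel of reduction modulo some ideal. We prove an exact version: if $H$ has finite index in $W$ and $T = \lcm(1, \ldots, y)$ with $y$ large, then $H^T$ is equal to such a kernel. This solves the Schinzel--W\'ojcik problem on equal orders in every rank, for composite moduli. As the main application, we show that a finite graph of finitely generated subgroups of $\GL_n(\Q)$ with root-closed solvable edge groups has a residually finite fundamental group, provided that the gluing maps respect semisimple and unipotent elements and that the eigenvalues of the edge groups generate a torsion-free group. The proofs use the Riemann hypothesis for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

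A theorem of Chevalley \cite{Chevalley} leads to the following question.

Let $K$ be a number field and let $W$ be a finitely generated subgroup of $K^{\times}$. For an ideal $\mm$ of $\OO_K$, put
$$W(\mm) = \{w \in W : w \equiv 1 \pmod{\mm}\}.$$
(We only use moduli at whose prime factors all elements of $W$ are units.) Which subgroups of $W$ have the form $W(\mm)$?

Chevalley showed that every subgroup of finite index \emph{contains} some $W(\mm)$. This is not enough when two groups have to be compared modulo the same ideal.

The simplest such comparison is the Schinzel--W\'ojcik problem: do given rationals $a_1, \ldots, a_k$, other than $0$ and $\pm 1$, have the same multiplicative order modulo infinitely many primes? For $k = 2$ the answer is yes \cite{SW}. Pappalardi and Susa \cite{PS} studied larger $k$, where the parity of the orders can be an obstruction. J\"arviniemi \cite{J}, extending the method of Hooley \cite{Hooley} and Lenstra \cite{Lenstra}, proved under GRH\footnote{Throughout, GRH is the Riemann hypothesis for the Dedekind zeta functions of number fields. Proofs of it have recently been announced; see Liu \cite{Liu} and the work of OpenAI discussed there. Granting these, all of our results are unconditional. We keep the hypothesis in the statements to show where it is needed.} that there is no other obstruction. J\"arviniemi and Perucca \cite{JP} went on to treat the sizes of the reductions of any finitely many groups modulo a prime.

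In rank one the size of the reduction determines the kernel. In higher rank it does not, and the natural invariant of a tuple $\mathbf{a} = (a_1, \ldots, a_r)$ of non-zero rationals is its lattice of relations
$$\Lambda_m(\mathbf{a}) = \{x \in \Z^r : \mathbf{a}^x \equiv 1 \pmod{m}\}, \qquad \mathbf{a}^x = a_1^{x_1} \cdots a_r^{x_r}.$$
Here primes are no longer the right moduli. There are about $p^{r-1}$ candidates for $\Lambda_p(\mathbf{a})$, so for $r \ge 3$ one expects two unrelated tuples to share their lattice for only finitely many primes. One also cannot expect every lattice of large index to occur for some composite modulus. Ailon and Rudnick \cite{AR} conjecture that $2^T - 1$ and $3^T - 1$ are coprime for infinitely many $T$, and for such $T$ no $m > 1$ has $\Lambda_m(2, 3) = T\Z^2$.

Our main theorem says that every lattice does occur after scaling, by a factor which can be taken to be the same for all groups under consideration. For positive integers $D$ and $y$, let $T(D, y)$ be the largest divisor of $\lcm(1, \ldots, y)$ which is coprime to $D$. We write $H^T = \{h^T : h \in H\}$.

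\begin{theorem}
\label{thm:exact}
Suppose that GRH holds. Let $W \subset K^{\times}$ be finitely generated of rank $r \ge 1$, let $H$ be a torsion-free subgroup of finite index in $W$, and let $D$ be a positive integer. For every sufficiently large $y$ there is a squarefree ideal $\mm$ coprime to $D$ such that
$$W(\mm) = H^T, \qquad T = T(D, y).$$
One may take $\Nm \mm \le T^{2r + o(1)}$ as $y \to \infty$.
\end{theorem}

Any such ideal has norm at least $T^r$, so the exponent is within a factor of two of the truth. Over $\Q$, with $D = 1$, we get the following.

\begin{corollary}
\label{cor:lattice}
Suppose that GRH holds. Let $\mathbf{a}$ be a tuple of $r$ multiplicatively independent rationals and let $\Lambda \subset \Z^r$ have finite index. For every sufficiently large $y$ there is a squarefree integer $m$ with
$$\Lambda_m(\mathbf{a}) = \lcm(1, \ldots, y)\Lambda.$$
\end{corollary}

The Schinzel--W\'ojcik problem in rank $r$ now has a complete answer.

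\begin{theorem}
\label{thm:equal}
Suppose that GRH holds. Let each of $\mathbf{a}_1, \ldots, \mathbf{a}_k$ be a tuple of $r$ multiplicatively independent rationals, and let $W$ be the group generated by all of the entries. The following are equivalent.
\begin{enumerate}
\item $\Lambda_m(\mathbf{a}_1) = \ldots = \Lambda_m(\mathbf{a}_k)$ for infinitely many pairwise coprime squarefree $m$.
\item $\Lambda_m(\mathbf{a}_1) = \ldots = \Lambda_m(\mathbf{a}_k)$ for at least one $m \ge 3$.
\item $W$ has a subgroup $H$ of finite index, with $-1 \notin H$, for which $\{x \in \Z^r : \mathbf{a}_i^x \in H\}$ does not depend on $i$.
\end{enumerate}
In particular, (1) holds whenever $-1 \notin W$.
\end{theorem}

Arbitrary relations between different tuples are allowed. The necessity of (3) is seen by taking $H = W(m)$. The numbers $2, -2, 4$, for which the parity obstruction is present, show that (3) can fail.

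Our principal application is to group theory. The standard way to prove that an amalgam or an HNN extension is residually finite is to find finite quotients of the vertex groups whose kernels agree on the edge groups. This has been done, for example, by Baumslag \cite{Baumslag} for nilpotent groups, by Hempel \cite{Hempel} for $3$-manifold groups, and by Wise \cite{Wise} for free groups glued along cyclic subgroups. For a general linear group, the only finite quotients at hand are the congruence quotients. If the edge groups contain semisimple elements, then making their kernels agree is the problem treated above, applied to the eigenvalues.

A subgroup $E$ of a group $\Gamma$ is \emph{root-closed} if $\gamma \in \Gamma$ and $\gamma^j \in E$ for some $j \ge 1$ imply $\gamma \in E$. In a graph of groups, each edge carries an isomorphism $\theta : E \to E'$ between subgroups of the groups at its two ends, which may be the same vertex. We call $E$ and $E'$ edge subgroups.

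\begin{theorem}
\label{thm:rf}
Suppose that GRH holds. Consider a finite connected graph of groups whose vertex groups are finitely generated subgroups of $\GL_n(\Q)$. Suppose that
\begin{enumerate}
\item each edge subgroup is solvable and is root-closed in its vertex group;
\item for each edge, $\theta$ and $\theta^{-1}$ take unipotent elements to unipotent elements and semisimple elements to semisimple elements;
\item the eigenvalues of the elements of all edge subgroups together generate a torsion-free subgroup of $\C^{\times}$.
\end{enumerate}
Then the fundamental group of the graph of groups is residually finite.
\end{theorem}

Condition (3) corresponds to $-1 \notin W$ in Theorem \ref{thm:equal}. It is automatic if the vertex groups lie in the congruence subgroup of level $3$ in $\GL_n(\Z)$.

Neither half of (1) can be dropped. The Baumslag--Solitar group $B = \langle a, t \mid ta^2t^{-1} = a^3 \rangle$ is not residually finite, which shows that root-closedness is needed. For solvability, let $F$ be a free group of rank two in the congruence subgroup just mentioned, and let $E$ be the kernel of a surjection $F \to B$. Then $E$ is root-closed, since $B$ is torsion-free. It is not closed in the profinite topology of $F$, so the double $F *_E F$ is not residually finite.

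\begin{corollary}
\label{cor:rf}
Suppose that GRH holds. Let $\Gamma \subset \GL_n(\overline{\Q})$ be a finitely generated group all of whose elements are semisimple. Then $\Gamma$ has a subgroup $\Gamma_0$ of finite index with the following property: every finite connected graph of finitely generated subgroups of $\Gamma_0$ with root-closed abelian edge subgroups has a residually finite fundamental group.
\end{corollary}

This applies to cocompact arithmetic lattices. For a cocompact lattice in $\operatorname{Sp}(d, 1)$, $d \ge 2$, it shows that every HNN extension of $\Gamma_0$ along two maximal cyclic subgroups is residually finite. These groups are hyperbolic when the two subgroups are not conjugate \cite{BF}. The closest earlier result known to us is that of Tholozan and Tsouvkas \cite{TT}, who proved the residual finiteness of amalgams of two such lattices along a maximal cyclic subgroup. In an amalgam the quotients of the two factors can be chosen separately. In an HNN extension a single quotient has to serve both ends of the edge.

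Our last application concerns units.

\begin{theorem}
\label{thm:orders}
Suppose that GRH holds. Let $K$ be a number field with infinitely many units and with no subfields other than $\Q$ and $K$. Let $V$ be a subgroup of finite index in $\OO_K^{\times}$. For every sufficiently large $y$ there is an order of $K$ whose unit group is $\pm V^T$, where $T = \lcm(1, \ldots, y)$.
\end{theorem}

Thus, up to scaling, the logarithmic unit lattices of the orders of $K$ are precisely the lattices commensurable with that of $\OO_K$.

\section{Chevalley's work}

We recall why Chevalley's argument gives only an inclusion, and explain how we obtain an equality. For this overview, let $W$ be torsion-free and let $H = W$.

To arrange $W(\mm) \subset W^T$, one considers each prime power $q$ exactly dividing $T$. The Chebotarev density theorem provides primes $\pp$, of norm $p \equiv 1 \pmod{q}$, whose residue fields together detect all of $W/W^q$. However, these primes also detect quotients $W/W^{q'}$ in part, for other prime powers $q' \mid p - 1$. Since $W$ has cyclic image modulo $\pp$, a single prime sees only one direction in $W/W^{q'}$. One may enlarge $T$ to include $q'$ and add primes for the missing directions, but these bring further prime powers with them.

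The process ends if $\pp$ can be chosen so that all of the new prime powers are smaller than $q$. Under GRH, primes with the required splitting behaviour appear as soon as $p$ exceeds $q^2$ by a power of $\log q$. The cofactor $(p-1)/q$ is then only slightly larger than $q$, and a sieve shows that it rarely has a prime factor above $q$.

The idea of choosing $p \equiv 1 \pmod q$ so that the rest of $p - 1$ consists of smaller prime powers comes from work on Carmichael's function \cite{BFLPS}. Ford and Luca \cite{FL} produced such primes from the Riemann hypothesis for Dirichlet $L$-functions. We combine this idea with Kummer conditions, which prescribe a direction in $W/W^q$ and keep the small primes under control.

\section{Kummer-type extensions}

We view $K$ as a subfield of $\C$. Let $b_1, \ldots, b_r \in K^{\times}$ be multiplicatively independent. Fix compatible systems of primitive roots of unity $\zeta_M$ and of radicals $b_i^{1/M}$, and put
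$$K_M = K(\zeta_M, b_1^{1/M}, \ldots, b_r^{1/M}).$$
The first proposition is known; see \cite[Section 3]{J} and \cite[Section 3]{JP}.

\begin{proposition}
\label{prop:kummer}
There is a positive integer $N_0$ such that, whenever $N_0 \mid N \mid M$, the group $\Gal(K_M/K_N)$ consists of all the maps
$$\zeta_M \mapsto \zeta_M^u, \qquad b_i^{1/M} \mapsto \xi_i b_i^{1/M},$$
where $u \in (\Z/M\Z)^{\times}$, $u \equiv 1 \pmod{N}$ and $\xi_i^{M/N} = 1$.
\end{proposition}

\begin{proof}
The positive integers $f(M) = \phi(M)M^r/[K_M : K]$ are bounded, by Perucca and Sgobba \cite{PeruccaSgobba}. If $N \mid M$, every element of $\Gal(K_M/K_N)$ has the stated form. Counting gives $f(M) \ge f(N)$, with equality exactly when all of the maps occur. Take $N_0$ with $f(N_0)$ maximal.
\end{proof}

GRH enters only through the next statement, which combines Th\'eor\`eme 4 and Proposition 4 of Serre \cite{SerreCheb}.

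\begin{proposition}
\label{prop:cheb}
Suppose that GRH holds. Let $L/K$ be a finite Galois extension, and let $P$ be the set of rational primes ramified in $L$. For $x \ge 2$, the number of primes of $K$ of norm at most $x$ which split completely in $L$ is
$$\frac{\li(x)}{[L : K]} + O_K\Big(x^{1/2}\Big(\log x + \sum_{p \in P} \log p + |P|\log [L : \Q]\Big)\Big).$$
\end{proposition}

We also need a refinement of Chevalley's theorem, which will reduce Theorem \ref{thm:exact} from $W$ to $H$.

\begin{proposition}
\label{prop:descent}
Let $W$, $H$ and $D$ be as in Theorem \ref{thm:exact}. Let $\mathcal{P}$ be the set of primes $\pp \nmid D$ of $K$ at which $W$ consists of units and modulo which the image of $H$ has order coprime to $D$. Then $\mathcal{P}$ is infinite, and there is a finite subset $\mathcal{P}_0 \subset \mathcal{P}$ with
$$\bigcap_{\pp \in \mathcal{P}_0} W(\pp) \subset H.$$
\end{proposition}

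\begin{proof}
Write $W = \langle \omega \rangle \times \langle b_1, \ldots, b_r \rangle$, where $\omega$ is a root of unity. Let $h = [W : H]$. Since $H$ is torsion-free, $\langle \omega \rangle$ embeds in $W/H$.

Let $X$ be the set of characters of $W/H$ which are injective on $\langle \omega \rangle$. It is non-empty, and it is stable under multiplication by characters trivial on $\langle \omega \rangle H$. It follows that the kernels in $W$ of the elements of $X$ intersect in $H$. So it is enough to find, for each $\chi \in X$, infinitely many $\pp \in \mathcal{P}$ with $W(\pp) \subset \ker \chi$.

Put $N = N_0D$ and $M = Nh$. We may write $\chi(\omega) = \omega^c$ with $c$ coprime to $M$. Apply Proposition \ref{prop:kummer} to $K_{M^2}/K_N$, taking $u = 1 + cM$ and taking $\xi_i$ to be an $M$th root of $\chi(b_i)$. This is permitted, as $\xi_i^{M^2/N} = \chi(b_i)^h = 1$.

The resulting automorphism $\sigma$ fixes $\zeta_M$ and multiplies $b_i^{1/M}$ by $\chi(b_i)$. The order of $\omega$ divides $M$, so $\omega^{1/M}$ is a power of $\zeta_{M^2}$ and is multiplied by $\omega^c$. Therefore
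$$\sigma(w^{1/M}) = \chi(w)w^{1/M} \qquad \text{for all } w \in W.$$

By the Chebotarev density theorem, infinitely many primes $\pp \nmid M$ of $K$ lie below a prime $\mathfrak{P}$ of $K_{M^2}$ with Frobenius element $\sigma$. We discard those at which $W$ does not consist of units. For the others $\Nm \pp \equiv 1 + cM \pmod{M^2}$, so $n = (\Nm \pp - 1)/M$ is coprime to $D$. Moreover,
$$w^n \equiv \chi(w) \pmod{\mathfrak{P}} \qquad \text{for all } w \in W.$$
Taking $w \in H$ gives $\pp \in \mathcal{P}$. If $w \in W(\pp)$, then $\chi(w)$ is an $M$th root of unity congruent to $1$ modulo $\mathfrak{P}$, so $\chi(w) = 1$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}: exact kernels}

\subsection{One prime power at a time}

\begin{lemma}
\label{lem:key}
Suppose that GRH holds, and let $H$ and $D$ be as in Theorem \ref{thm:exact}. There is a constant $q_0$ with the following property. Let $q \ge q_0$ be a power of a prime $\ell$, and let $v \in H \setminus H^{\ell}$. Then there are a prime $\pp$ of $K$ with $q < \Nm \pp \le q^2(\log q)^6$ and a positive integer $n$ coprime to $\ell D$ such that
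\begin{itemize}
\item[(i)] $w^{qn} \equiv 1 \pmod{\pp}$ for all $w \in H$;
\item[(ii)] $v^{qn/\ell} \not\equiv 1 \pmod{\pp}$;
\item[(iii)] every prime power dividing $n$ is at most $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_1, \ldots, b_r$ be a basis of $H$, let $N_0$ be given by Proposition \ref{prop:kummer}, and put $N = N_0D$ and $x = q^2(\log q)^6$. Implied constants depend on $K$, $H$ and $D$ only. We first count the primes giving (i) and (ii), and then remove those for which (iii) fails.

For a squarefree divisor $d$ of $N\ell$ and for $\epsilon \in \{0, 1\}$, define
$$F = K_N(\zeta_{Nq}), \qquad F_{d, \epsilon} = F(\zeta_{Nqd}, v^{\epsilon/(N\ell)}).$$
We claim that
\begin{equation}
\label{eq:degree}
[F_{d, \epsilon} : F] = d\ell^{\epsilon}.
\end{equation}
All of these fields lie in $K_M$, where $M = (Nq)^2$. By Proposition \ref{prop:kummer}, the elements of $\Gal(K_M/F)$ correspond to the tuples $(u, \xi_1, \ldots, \xi_r)$ with $u \equiv 1 \pmod{Nq}$ and $\xi_i^{M/N} = 1$. Every such $u$ is a unit modulo $M$, and a proportion $1/d$ of them fix $\zeta_{Nqd}$. Writing $v = \prod b_i^{c_i}$, we see that $v^{1/(N\ell)}$ is multiplied by
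$$\prod_{i=1}^r \xi_i^{c_iM/(N\ell)}.$$
Some $c_i$ is not divisible by $\ell$, so this is equidistributed among the $\ell$th roots of unity, independently of $u$. This proves \eqref{eq:degree}.

Let $A$ be the set of primes of $K$ of norm at most $x$ which split completely in $F$, but not in $F_{1, 1}$ and not in $F_{s, 0}$ for any prime $s \mid N\ell$. There are $O(1)$ fields $F_{d, \epsilon}$. Each has degree $O(q^3)$ and is ramified only at $\ell$ and at a fixed finite set of primes. Inclusion-exclusion, Proposition \ref{prop:cheb} and \eqref{eq:degree} give
$$|A| = \frac{\li(x)}{[F : K]}\Big(1 - \frac{1}{\ell}\Big)\prod_{s \mid N\ell}\Big(1 - \frac{1}{s}\Big) + O(x^{1/2}\log x).$$
Since $[F : K] \le N^{r+1}q$, the main term is $\gg q(\log q)^5$, while the error is $O(q(\log q)^4)$.

Discard from $A$ the $O(x^{1/2})$ primes of degree greater than one, the primes dividing $N\ell$, and those at which $H$ does not consist of units. For large $q$, the number of primes left is still
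\begin{equation}
\label{eq:lower}
\gg q(\log q)^5.
\end{equation}
Let $\pp$ be one of them, and let $p$ be its norm. Splitting in $F$ means that $p = 1 + Nqn$ for an integer $n$ and that (i) holds. Not splitting in $F_{s, 0}$ means that $s \nmid n$, so $n$ is coprime to $\ell D$. Not splitting in $F_{1, 1}$ is condition (ii).

It remains to bound the number of rational primes $p \le x$ for which $(p-1)/q$ is an integer divisible by a prime power $t^j > q$. Each such $p$ lies below at most $[K : \Q]$ primes of $K$. The contribution of $j \ge 2$ is at most
$$\frac{x}{q}\sum_{t^j > q,\ j \ge 2} \frac{1}{t^j} \ll \frac{x}{q^{3/2}} = q^{1/2}(\log q)^6.$$

If $j = 1$, then $p = 1 + qat$ with $a < (\log q)^6$. We use the upper bound sieve in the following form \cite[Theorem 3.12]{HR}: uniformly for integers $b \ge 1$ and for $z \ge 2$, the number of primes $t \le z$ for which $bt + 1$ is prime is
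$$\ll \frac{b}{\phi(b)}\frac{z}{(\log z)^2}.$$
Take $b = qa$ and $z = x/(qa) > q$. As $\phi(qa) \ge q\phi(a)/2$, the contribution of $j = 1$ is
$$\ll \frac{x}{q(\log q)^2}\sum_{a < (\log q)^6} \frac{1}{\phi(a)} \ll q(\log q)^4\log\log q.$$
Both contributions are of smaller order than \eqref{eq:lower}, so some $\pp$ satisfies (iii) as well.
\end{proof}

\subsection{Assembling the modulus}

Let $y$ be large and let $T = T(D, y)$. Consider a prime $\ell \mid T$, and let $q$ be the largest power of $\ell$ dividing $T$. Then $y^{1/2} < q \le y$, so Lemma \ref{lem:key} applies. The primes it gives have large norm. Hence they do not divide $D$, and $W$ consists of units at them.

For a pair $(\pp, n)$ as in the lemma, $w \mapsto w^{qn/\ell} \bmod \pp$ is a homomorphism on $H/H^{\ell}$, which is a vector space of dimension $r$ over $\mathbb{F}_{\ell}$. Apply the lemma repeatedly, each time with $v$ in the common kernel of the homomorphisms already chosen. After at most $r$ steps this kernel is trivial. We obtain a set $\mathcal{P}_{\ell}$ of at most $r$ primes with two properties.
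\begin{itemize}
\item[(a)] $H^T \subset W(\pp)$ for all $\pp \in \mathcal{P}_{\ell}$. Indeed, $n$ is coprime to $\ell D$ and satisfies (iii), so $qn \mid T$.
\item[(b)] For each $v \in H \setminus H^{\ell}$ there is $\pp \in \mathcal{P}_{\ell}$ with $v^{T/\ell} \notin W(\pp)$. Indeed, (i) and (ii) show that $q$ divides the order of $v$ modulo $\pp$, while $q \nmid T/\ell$.
\end{itemize}

Let $\mathcal{P}_0$ be the set from Proposition \ref{prop:descent}, which does not depend on $y$. The image of $H$ modulo a prime of $\mathcal{P}_0$ has order coprime to $D$, and this order divides $T$ once $y$ is large. Let $\mm$ be the product of the primes in the union of $\mathcal{P}_0$ and all the $\mathcal{P}_{\ell}$. Then
$$H^T \subset W(\mm) \subset H.$$
If the first inclusion were strict, $W(\mm)/H^T$ would contain an element of prime order $\ell \mid T$. As $H$ is free abelian, this element is represented by $v^{T/\ell}$ for some $v \in H \setminus H^{\ell}$. This contradicts (b), so $W(\mm) = H^T$.

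Finally, the prime number theorem gives $\log T \sim y$ and
$$\log \Nm \mm \le O(1) + r\pi(y)\log\big(y^2(\log y)^6\big) = (2r + o(1))y.$$
This completes the proof of Theorem \ref{thm:exact}.

\section{Proof of Theorem \ref{thm:equal}: equality of lattices}

The freedom to choose $D$ is used through the following observation.

\begin{lemma}
\label{lem:pullback}
Let $\varphi : A \to B$ be an injective homomorphism of free abelian groups of finite rank, written additively. If $T$ is coprime to the order of the torsion subgroup of $B/\varphi(A)$, then $\varphi^{-1}(TB) = TA$.
\end{lemma}

\begin{proof}
If $\varphi(a) = Tb$, then the class of $b$ in $B/\varphi(A)$ is killed by $T$ and is therefore trivial. Thus $b = \varphi(a')$ and $a = Ta'$. The other inclusion is clear.
\end{proof}

In Theorem \ref{thm:equal}, (1) implies (2), and we have seen that (2) implies (3). Suppose that (3) holds, and let $\Lambda$ be the common lattice appearing there. The group $H$ is torsion-free, and each map $\varphi_i : \Lambda \to H$, $x \mapsto \mathbf{a}_i^x$, is injective.

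Let $D$ be any common multiple of the orders of the torsion subgroups of the $H/\varphi_i(\Lambda)$. Theorem \ref{thm:exact} gives a squarefree $m$ coprime to $D$ with $W(m) = H^T$, where $T > 1$ is coprime to $D$. By Lemma \ref{lem:pullback},
$$\Lambda_m(\mathbf{a}_i) = \varphi_i^{-1}(H^T) = T\Lambda$$
for all $i$. Replacing $D$ by $Dm$ and repeating proves (1). If $-1 \notin W$, then (3) holds with $H = W$.

\section{Proof of Theorem \ref{thm:rf}: residual finiteness}

Choose $D_0 \ge 2$ such that all vertex groups lie in $\GL_n(\Z[1/D_0])$. We will reduce all of them modulo one integer $m$. Theorem \ref{thm:exact} controls the eigenvalues, and condition (2) takes care of the unipotent parts.

\subsection{The structure of the edge subgroups}

We use basic facts on algebraic groups, for which see \cite{Borel}. Let $E \subset \GL_n(\Q)$ be a solvable group whose eigenvalues generate a torsion-free group, and let $G$ be its Zariski closure.

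For $e \in E$ with Jordan decomposition $e = e_se_u$, the closure of $\langle e \rangle$ is the product of the closures of $\langle e_s \rangle$ and $\langle e_u \rangle$. The character group of the first is the group generated by the eigenvalues of $e$, so it is a torus. The second is connected as well. Hence $G$ is connected, and by the Lie--Kolchin theorem it can be triangularized over a number field. The diagonal entries give a homomorphism
$$\delta_E : G \to \mathbb{G}_m^n,$$
whose kernel $U$ is the set of unipotent elements of $G$.

Put $E_u = E \cap U$, and let $V$ be the Zariski closure of $E_u$. By Mal'cev's theory of unipotent groups \cite[Chapter II]{Raghunathan}, $V(\Q)$ is the rational completion of $E_u$. In particular,
\begin{equation}
\label{eq:malcev}
\text{every element of } V(\Q) \text{ has a positive power in } E_u.
\end{equation}

Since $E/E_u$ is abelian, $G/V$ is a connected commutative group over $\Q$. It is therefore the product of a torus and a vector group. Projection to the latter gives a surjective homomorphism
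$$\lambda_E : G \to \mathbb{G}_a^d,$$
defined over $\Q$, such that $\lambda_E(g) = \lambda_E(g_u)$ and $U \cap \ker \lambda_E = V$. By Zariski density, $\lambda_E(E)$ spans $\Q^d$.

\begin{lemma}
\label{lem:unipotent}
Let $\theta : E \to E'$ be an edge isomorphism or its inverse. For all but finitely many primes $p$ the following holds: if $e \in E$ is trivial modulo $p$ and $\theta(e)$ is unipotent modulo $p$, then $\theta(e)$ is trivial modulo $p$.
\end{lemma}

\begin{proof}
Let $\widetilde{E} \subset \GL_{2n}(\Q)$ be the group of block diagonal matrices $\widetilde{e} = (e, \theta(e))$. By condition (3) the above applies to $\widetilde{E}$, giving $\widetilde{G}$, $\widetilde{V}$ and $\widetilde{\lambda}$. Let $Z$ be the group of unipotent elements of $\widetilde{G}$ whose first component is $1$. We claim that $Z$ is trivial. As $Z$ is a unipotent group over $\Q$, it suffices to show that every $g \in Z(\Q)$ is trivial.

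There are $j \ge 1$ and $e \in E$ with $\widetilde{\lambda}(g^j) = \widetilde{\lambda}(\widetilde{e})$. This means that
$$\widetilde{e}_u \in g^j\widetilde{V}.$$
Taking first components gives $e_u \in V(\Q)$. By \eqref{eq:malcev}, after replacing $e$ and $g^j$ by their $i$th powers for a suitable $i \ge 1$, we may suppose that $e_u \in E$. Then also $e_s \in E$.

By condition (2), $\theta(e_s)\theta(e_u)$ is the Jordan decomposition of $\theta(e)$. Thus $\widetilde{e}_u = (e_u, \theta(e_u))$ lies in $\widetilde{V}$, and so does $g^j$. Applying \eqref{eq:malcev} to $\widetilde{E}$, we find that a positive power of $g$ lies in $\widetilde{E}$. Its first component is $1$, so this power is trivial. Since $g$ is unipotent, $g = 1$, proving the claim.

Let $f_1, \ldots, f_k$ be polynomials over $\Z$, in the entries of two matrices $X$ and $Y$, which define $\widetilde{G}$ inside $\GL_n \times \GL_n$. By the claim, every complex solution of the system
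$$f_1(X, Y) = \ldots = f_k(X, Y) = 0, \qquad X = 1, \qquad (Y - 1)^n = 0$$
has $Y = 1$. By the Nullstellensatz there are positive integers $c$ and $a$ such that $c$ times the $a$th power of each entry of $Y - 1$ lies in the ideal generated over $\Z$ by this system. The lemma follows for every $p \nmid cD_0$.
\end{proof}

\subsection{Choosing the modulus}

Let $K$ be a number field over which all edge subgroups are triangularized, and let $W = \OO_K[1/D_0]^{\times}$. This is an infinite finitely generated group. If $g \in \GL_n(\Z[1/D_0])$ lies in the Zariski closure of an edge subgroup, then its eigenvalues lie in $W$. We write $W^{\oplus n}$ for the product of $n$ copies of $W$.

Let $W_0 \subset W$ be the group in condition (3). The finite torsion subgroup of $W$ embeds in $W/W_0$, and hence in some finite quotient of $W/W_0$. So there is a torsion-free subgroup $H$ of finite index in $W$ which contains $W_0$.

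Choose a positive integer $D$ divisible by
\begin{itemize}
\item the integer $D_0$,
\item all primes excluded in Lemma \ref{lem:unipotent}, and
\item the order of the torsion subgroup of $H^{\oplus n}/\delta_E(E)$, for every edge subgroup $E$.
\end{itemize}
For large $y$, put $T = T(D, y)$. Let $m = m(y)$ be the product of all rational primes $p \nmid D$ which lie below some prime $\pp$ with $H^T \subset W(\pp)$. There are only finitely many such primes, since $H$ has an element of infinite order.

The ideal $\mm$ of Theorem \ref{thm:exact} divides $m$. Reducing characteristic polynomials, we get the following for every $g \in \GL_n(\Z[1/D_0])$ with eigenvalues in $W$.
\begin{itemize}
\item[(A)] If $g \equiv 1 \pmod{m}$, then the eigenvalues of $g$ lie in $W(\mm) = H^T$.
\item[(B)] If the eigenvalues of $g$ lie in $H^T$, then $g$ is unipotent modulo every prime $p \mid m$.
\end{itemize}
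The rational primes below the set $\mathcal{P}$ of Proposition \ref{prop:descent} give one more property.
\begin{itemize}
\item[(C)] There are infinitely many primes $p$ such that $p \mid m$ and $p \mid T$ for all $y$ large enough in terms of $p$.
\end{itemize}

\begin{lemma}
\label{lem:compatible}
Let $y$ be large and let $\theta : E \to E'$ be an edge isomorphism. An element $e \in E$ is trivial modulo $m$ if and only if $\theta(e)$ is.
\end{lemma}

\begin{proof}
Suppose that $e \equiv 1 \pmod{m}$. By (A) and Lemma \ref{lem:pullback}, $\delta_E(e)$ is a $T$th power in $\delta_E(E)$. Hence $e = f^Tu$ with $f \in E$ and $u \in E_u$. Since $\theta(u)$ is unipotent,
$$\delta_{E'}(\theta(e)) = \delta_{E'}(\theta(f))^T,$$
so the eigenvalues of $\theta(e)$ lie in $H^T$. By (B) and Lemma \ref{lem:unipotent}, $\theta(e)$ is trivial modulo every prime factor of the squarefree integer $m$. The converse follows by using $\theta^{-1}$.
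\end{proof}

\begin{lemma}
\label{lem:separate}
Let $E$ be an edge subgroup of the vertex group $\Gamma$, and let $\gamma \in \Gamma \setminus E$. For all large $y$, no element of $E$ is congruent to $\gamma$ modulo $m$.
\end{lemma}

\begin{proof}
Let $G$ be the Zariski closure of $E$.

\textit{Case 1. $\gamma \notin G$.} Some polynomial $f$ with integer coefficients vanishes on $E$ but not at $\gamma$. It suffices to use a prime from (C) which does not divide the numerator of $f(\gamma)$.

\textit{Case 2. $\gamma \in G$.} Let $B$ be the subgroup of $\Gamma \cap G$ generated by $E$ and $\gamma$. The group $E/E_u$ embeds in $W^{\oplus n}$, so it is finitely generated. Hence so is $\lambda_E(B)$, and after scaling $\lambda_E$ we have a homomorphism
$$\psi = (\delta_E, \lambda_E) : B \to W^{\oplus n} \times \Z^d.$$
Its kernel is $B \cap V$, which equals $E_u$ by \eqref{eq:malcev} and root-closedness. No positive power of $\gamma$ lies in $E$. Therefore $\psi(\gamma)$ has infinite order in the finitely generated abelian group
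$$Q = (W^{\oplus n} \times \Z^d)/\psi(E).$$

Choose a prime $p$ from (C) so large that $\psi(\gamma)$ is not divisible by $p$ in $Q$. We also require that $\lambda_E$ be given by polynomials in the matrix entries and $\det^{-1}$ with $p$-integral coefficients. Let $y$ be large enough that $p$ divides $m$ and $T$.

Suppose that $b = e^{-1}\gamma \equiv 1 \pmod{m}$ for some $e \in E$. By (A), $\delta_E(b)$ is a $p$th power in $W^{\oplus n}$. Also $\lambda_E(b) \equiv \lambda_E(1) = 0 \pmod{p}$. So $\psi(\gamma)$ is divisible by $p$ in $Q$, a contradiction.
\end{proof}

\subsection{Passing to finite groups}

By Lemma \ref{lem:compatible}, each edge isomorphism induces an isomorphism between the reductions modulo $m$ of the two edge subgroups. We thus have a finite graph of finite groups, together with a homomorphism $\pi \to \pi_m$ from the original fundamental group to the new one. The group $\pi_m$ is virtually free \cite[II.2.6]{SerreTrees}, and hence residually finite.

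Let $g \in \pi$ be non-trivial. It is represented by a reduced word
$$\gamma_0t_1\gamma_1 \cdots t_k\gamma_k,$$
where $t_1, \ldots, t_k$ is a closed edge path and the $\gamma_i$ lie in the vertex groups along it. Here reduced means that $\gamma_0 \neq 1$ if $k = 0$, and that $\gamma_i$ is outside the edge subgroup at the terminal end of $t_i$ whenever $t_{i+1}$ is the reverse of $t_i$.

These are finitely many conditions. By (C) and Lemma \ref{lem:separate}, they remain true modulo $m$ for large $y$. Reduced words are non-trivial \cite[I.5.2]{SerreTrees}, so $g$ survives in $\pi_m$, and therefore in a finite quotient of $\pi$. This proves Theorem \ref{thm:rf}.

\begin{proof}[Proof of Corollary \ref{cor:rf}]
By restriction of scalars, which preserves semisimplicity, we may suppose that $\Gamma \subset \GL_n(\Z[1/D_0])$ for some $n$ and $D_0$. Let $\ell \nmid D_0$ be an odd prime, and let $\Gamma_0$ be the kernel of reduction modulo $\ell$.

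For each eigenvalue $\alpha$ of an element of $\Gamma_0$, the number $(\alpha - 1)/\ell$ is integral at all primes above $\ell$. This property passes to products, and no root of unity other than $1$ has it. So condition (3) of Theorem \ref{thm:rf} holds. Condition (2) holds because all elements are semisimple.
\end{proof}

\section{Proof of Theorem \ref{thm:orders}: units of orders}

Let $\sigma$ and $\tau$ be distinct embeddings of $K$ into $\C$, and let $L$ be the compositum of their images. They agree on a proper subfield of $K$, which must be $\Q$. Hence the homomorphism
$$\rho : \OO_K^{\times} \to L^{\times}, \qquad \rho(u) = \sigma(u)/\tau(u),$$
has kernel $\{\pm 1\}$.

Replacing $V$ by a complement of its torsion subgroup does not change $V^T$ for large $y$, so we may suppose that $V$ is torsion-free. Then $H = \rho(V)$ is a torsion-free subgroup of finite index in $W = \rho(\OO_K^{\times})$. Theorem \ref{thm:exact}, with $D = 1$, gives an ideal $\mm$ of $\OO_L$ with $W(\mm) = H^T$. Put
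$$\OO = \{z \in \OO_K : \sigma(z) \equiv \tau(z) \pmod{\mm}\}.$$
This is a subring containing $(\Nm \mm)\OO_K$, so it is an order. A unit $u$ of $\OO_K$ lies in $\OO$ exactly when $\rho(u) \in W(\mm)$, and then $u^{-1}$ does too. Thus $\OO^{\times} = \rho^{-1}(H^T) = \pm V^T$.

\section{Discussion}

Theorem \ref{thm:exact} provides one family of exponents that works for every group, which is what the applications require. It does not determine all $T$ for which $W^T$ is a kernel. For $W = \langle 2, 3 \rangle$ that question depends on the prime factors of $\gcd(2^T - 1, 3^T - 1)$ for general $T$, and it appears to be of the same difficulty as the conjecture of Ailon and Rudnick.

Our moduli have many prime factors, and the method says nothing about prime moduli in higher rank. The case $r = 2$ is the borderline. The heuristic in the introduction suggests that two unrelated pairs have the same lattice for about $\log\log x$ primes up to $x$.

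We have not shown that conditions (2) and (3) of Theorem \ref{thm:rf} are necessary. Both are needed for the squarefree moduli used here, but a particular graph of groups may have other finite quotients. It would be interesting to have an exact criterion for residual finiteness when the vertex groups have the congruence subgroup property.

Finally, one may ask for Theorem \ref{thm:exact} with $W$ replaced by a group of rational points on an elliptic curve. The proof of Lemma \ref{lem:key} relies on finding suitable primes of size $q^{2 + o(1)}$. For a curve without complex multiplication, the known consequences of GRH give only much larger primes, and the cofactor is then beyond the reach of the sieve argument.

\begin{thebibliography}{99}

\bibitem{AR} N. Ailon and Z. Rudnick, Torsion points on curves and common divisors of $a^k - 1$ and $b^k - 1$, \emph{Acta Arith.} 113 (2004).

\bibitem{BFLPS} W. D. Banks, J. B. Friedlander, F. Luca, F. Pappalardi and I. E. Shparlinski, Coincidences in the values of the Euler and Carmichael functions, \emph{Acta Arith.} 122 (2006).

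\bibitem{Baumslag} G. Baumslag, On the residual finiteness of generalised free products of nilpotent groups, \emph{Trans. Amer. Math. Soc.} 106 (1963).

\bibitem{BF} M. Bestvina and M. Feighn, A combination theorem for negatively curved groups, \emph{J. Differential Geom.} 35 (1992).

\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem{Chevalley} C. Chevalley, Deux th\'eor\`emes d'arithm\'etique, \emph{J. Math. Soc. Japan} 3 (1951).

\bibitem{FL} K. Ford and F. Luca, The number of solutions of $\lambda(x) = n$, \emph{Integers} 11A (2011).

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Hempel} J. Hempel, Residual finiteness for $3$-manifolds, in \emph{Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, Princeton University Press, 1987.

\bibitem{Hooley} C. Hooley, On Artin's conjecture, \emph{J. Reine Angew. Math.} 225 (1967).

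\bibitem{J} O. J\"arviniemi, Equality of orders of a set of integers modulo a prime, arXiv:1912.02554.

\bibitem{JP} O. J\"arviniemi and A. Perucca, Unified treatment of Artin-type problems, arXiv:2202.11329.

\bibitem{Lenstra} H. W. Lenstra, Jr., On Artin's conjecture and Euclid's algorithm in global fields, \emph{Invent. Math.} 42 (1977).

\bibitem{Liu} B. Liu, An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions, arXiv:2612.21460.

\bibitem{PS} F. Pappalardi and A. Susa, On a problem of Schinzel and W\'ojcik involving equalities between multiplicative orders, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009).

\bibitem{PeruccaSgobba} A. Perucca and P. Sgobba, Kummer theory for number fields and the reductions of algebraic numbers, \emph{Int. J. Number Theory} 15 (2019).

\bibitem{Raghunathan} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

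\bibitem{SW} A. Schinzel and J. W\'ojcik, On a problem in elementary number theory, \emph{Math. Proc. Cambridge Philos. Soc.} 112 (1992).

\bibitem{SerreCheb} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, \emph{Publ. Math. IH\'ES} 54 (1981).

\bibitem{SerreTrees} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{TT} N. Tholozan and K. Tsouvkas, Residually finite non linear hyperbolic groups, preprint, 2022.

\bibitem{Wise} D. T. Wise, Subgroup separability of graphs of free groups with cyclic edge groups, \emph{Q. J. Math.} 51 (2000).

\end{thebibliography}

\end{document}
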